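# A short proof of the sharp positivity threshold for the superlinear plasma problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci, Jevnikar and Wu found the sharp threshold below which the planar superlinear plasma problem has no free boundary. We prove their theorem, including all equality cases, with one test function and one chain of inequalities. We also give short, independent proofs of their planar uniqueness result and their spike condensation theorems.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^N$ be a bounded $C^{2,\beta}$ domain with $|\Omega|=1$. Let $1\le p<N/(N-2)$, with no upper restriction if $N=2$. For $\lambda>0$, the plasma problem asks for $(\alpha,\psi)\in\mathbb R\times C^{2,\beta}(\overline\Omega)$ such that
$$
-\Delta\psi=(\alpha+\lambda\psi)_+^p\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,\qquad \int_\Omega(\alpha+\lambda\psi)_+^p=1 .
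$$
In terms of $u=\alpha+\lambda\psi$ and $\rho=u_+^p$, this reads
$$
-\Delta u=\lambda\rho\ \text{ in }\Omega,\qquad u=\alpha\ \text{ on }\partial\Omega,\qquad \int_\Omega\rho=1. \tag{P}
$$
The *positivity threshold* is
$$
\lambda^*=\inf\{\lambda>0:\ \text{(P) has a solution with }\alpha\le0\}.
$$
Set
$$
\Lambda_q=\inf_{0\ne w\in H^1_0(\Omega)}\frac{\|\nabla w\|_2^2}{\|w\|_q^2},
\qquad
\lambda_0=\Big(\frac{8\pi}{p+1}\Big)^{\frac{p-1}{2p}}\Lambda_{p+1}^{\frac{p+1}{2p}} .
$$
The main theorem of [1], Theorem 1.1 there, is the following.

**Theorem 1.** *Let $N=2$ and $1\le p<\infty$. Then $\lambda^*\ge\lambda_0$, with equality if and only if $p=1$ or $\Omega$ is a disk. In these cases, a solution with $\alpha\le0$ has $\lambda=\lambda_0$ if and only if $\alpha=0$ and $\lambda\psi$ is a minimizer for $\Lambda_{p+1}$.*

### Previous work

The case $p=1$ is due to Temam [2]. Bartolucci and Jevnikar [3] treated solutions with $\alpha\ge0$. The simplest proof of the full theorem that I know is the original one [1, §2]. It has four stages:

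1. The energy is split across the free boundary, by approximation with regular level sets.
2. Three distribution functions (area, mass and energy) are introduced, and the required continuity and absolute continuity are established.
3. A differential inequality is derived, integrated by parts twice, and passed to the limit at the free boundary.
4. A Rayleigh quotient is factored and compared with the Sobolev constant of the region $\{u>0\}$.

The recent extension to general operators [4] also uses a level-set analysis.

### What is new

Two observations replace these stages.

- Two points drawn independently from the probability density $\rho$ satisfy $u(x)<u(y)$ with probability at most $1/2$. Estimating this probability from below gives the sharp energy bound in one display. No distribution function is differentiated, and critical points are simply discarded.
- The function $u_+$ belongs to $H^1_0(\Omega)$ and is the right test function for every $\alpha\le0$. The free boundary then plays no role.

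The second observation also avoids a difficulty in the arXiv version of [1]. There, the Sobolev inequality of $\{u>0\}$ is applied to $\lambda\psi$, which does not vanish on the boundary of that set when $\alpha<0$. We also prove that the infimum $\lambda^*$ is attained when it equals $\lambda_0$, as the equality statement requires.

The use of Cauchy–Schwarz and the isoperimetric inequality on a level curve is classical. It is the mechanism of the Payne–Rayner inequality [5] and of its extension by Carroll and Ratzkin [6], and it is used in [1] too.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are independent of it and treat the other two subjects in the title of [1], uniqueness and spike condensation. They also give two improvements: $\lambda^*\ge\Lambda_{2p}$ in every dimension, and the removal of a hypothesis from [1, Theorem 1.13]. No result of [1] is used.

## 2. Proof of Theorem 1

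Write $\Lambda=\Lambda_{p+1}$ and $Q(w)=\|\nabla w\|_2^2/\|w\|_{p+1}^2$. We use Sard's theorem, the ordinary coarea formula, and the isoperimetric inequality. The last says that a nonempty bounded open set $D\subset\mathbb R^2$ with $C^1$ boundary satisfies $|\partial D|^2\ge4\pi|D|$, with equality only for a disk.

### The inequality

Let $u$ solve (P) with $\alpha\le0$, and put $J=\int u_+^{p+1}$. For $t>0$, the set $D_t=\{u>t\}$ is compactly contained in $\Omega$. Almost every $t>0$ is a regular value of $u$, and for such $t$ the divergence theorem gives
$$
\lambda\int_{D_t}\rho=\int_{\partial D_t}|\nabla u|.
$$
Therefore
$$
\begin{aligned}
\frac\lambda2
&\ \ge\ \lambda\iint_{\{u(x)<u(y)\}}\rho(x)\rho(y)\,dy\,dx
\ \ge\ \int_0^\infty t^p\Big(\int_{\partial D_t}\frac1{|\nabla u|}\Big)\Big(\int_{\partial D_t}|\nabla u|\Big)dt\\
&\ \ge\ \int_0^\infty t^p\,|\partial D_t|^2\,dt
\ \ge\ 4\pi\int_0^\infty t^p\,|D_t|\,dt\ =\ \frac{4\pi}{p+1}\,J .
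\end{aligned}\tag{1}
$$
The four inequalities are, in order:

- the symmetry $x\leftrightarrow y$, together with $\int\rho=1$;
- the coarea formula in $x$, after discarding the set $\{\nabla u(x)=0\}$;
- Cauchy–Schwarz;
- the isoperimetric inequality.

Testing (P) with $u_+\in H^1_0(\Omega)$ gives $\|\nabla u_+\|_2^2=\lambda J$. By (1), $J\le(p+1)\lambda/(8\pi)$. Hence
$$
\Lambda\ \le\ Q(u_+)=\lambda J^{\frac{p-1}{p+1}}
\ \le\ \lambda\Big(\frac{(p+1)\lambda}{8\pi}\Big)^{\frac{p-1}{p+1}}
=\Lambda\Big(\frac{\lambda}{\lambda_0}\Big)^{\frac{2p}{p+1}} . \tag{2}
$$
Thus $\lambda\ge\lambda_0$, which proves $\lambda^*\ge\lambda_0$.

### The equality cases

By Rellich's theorem, $Q$ has a nonnegative minimizer. Every nonnegative minimizer $w$ satisfies $-\Delta w=\Lambda\|w\|_{p+1}^{1-p}w^p$. It lies in $C^{2,\beta}(\overline\Omega)$ by elliptic regularity, and it is positive in $\Omega$ by the strong maximum principle. If normalized by $\|w\|_p=1$, it therefore solves (P) with
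$$
\alpha=0,\qquad \lambda=\Lambda\|w\|_{p+1}^{1-p}. \tag{3}
$$

*Sufficiency.* Let $u$ be any such normalized minimizer. The first inequality in (2) is then an equality. If $p=1$, so is the second. If $\Omega$ is a disk of radius $R$, Pohozaev's identity and Cauchy–Schwarz give, as in Lions [7],
$$
\frac{2\lambda J}{p+1}=\frac R2\int_{\partial\Omega}u_\nu^2\ \ge\ \frac1{4\pi}\Big(\int_{\partial\Omega}u_\nu\Big)^2=\frac{\lambda^2}{4\pi}.
$$
This is the reverse of (1), so the second inequality in (2) is again an equality. In both cases $\lambda=\lambda_0$, and hence $\lambda^*=\lambda_0$.

*Attainment.* Suppose $\lambda^*=\lambda_0$. Take solutions $u_n$ with $\alpha_n\le0$ and $\lambda_n\to\lambda_0$, and put $w_n=(u_n)_+$. By (1), $\|\nabla w_n\|_2^2=\lambda_nJ_n$ is bounded. So a subsequence converges, weakly in $H^1_0$ and strongly in $L^{p+1}$, to some $w\ge0$ with $\|w\|_p=1$. By (2),
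$$
Q(w_n)=\lambda_n\|w_n\|_{p+1}^{p-1}\to\Lambda .
$$
Thus $w$ is a minimizer, and by (3) it solves (P) with $\alpha=0$ and $\lambda=\lambda_0$.

*Necessity.* Let $u$ be any solution with $\alpha\le0$ and $\lambda=\lambda_0$. Equality holds throughout (2), so $u_+$ is a minimizer and is positive in $\Omega$. By continuity $\alpha=0$, and $\lambda\psi=u$ is a minimizer.

If $p>1$, equality also holds throughout (1). Then $D_t$ is a disk for almost every $t\in(0,\max u)$. So $\Omega=\{u>0\}$ is a bounded increasing union of open disks, and is itself a disk. ∎

## 3. Uniqueness

In [1, Corollary 1.2], planar uniqueness for $\lambda<\min\{\Lambda_{2p}/p,\lambda_0\}$ is deduced from Theorem 1 and the bifurcation analysis of [8]. Uniqueness and positivity are now known in all dimensions for $\lambda\le\Lambda_{2p}/p$ when $p>1$, by nonlocal spectral theory and continuation [4]; see also [9].

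The following direct argument needs neither tool. Its Hölder step is the one applied to the linearized operator in [4].

**Theorem 2.** *Let $N\ge2$. Then $\lambda^*\ge\Lambda_{2p}$. For $0<\lambda<\Lambda_{2p}/p$, problem (P) has exactly one solution, and this solution has $\alpha>0$.*

*Proof.* If $\alpha\le0$, then Hölder's inequality and $\|u_+\|_p=1$ give
$$
\Lambda_{2p}\|u_+\|_{2p}^2\le\|\nabla u_+\|_2^2=\lambda\int u_+^{p+1}\le\lambda\|u_+\|_{2p}^2 .
$$
Hence $\lambda^*\ge\Lambda_{2p}$.

A solution exists for every $\lambda>0$ by Berestycki and Brezis [10]. Given two solutions, write $u_1-u_2=a+\phi$, with $a=\alpha_1-\alpha_2$ and $\phi\in H^1_0(\Omega)$. Then $\rho_1-\rho_2=V\cdot(a+\phi)$, where
$$
V=p\int_0^1\big(su_1+(1-s)u_2\big)_+^{p-1}ds\ \ge0 .
$$
Here $x_+^0$ means $1_{\{x>0\}}$. Since $\|(su_1+(1-s)u_2)_+\|_p\le1$, we have $\|V\|_{p/(p-1)}\le p$. The mass constraint gives $\int V\phi=-a\int V$. Therefore
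$$
\Lambda_{2p}\|\phi\|_{2p}^2\le\|\nabla\phi\|_2^2=\lambda\int V\phi^2-\lambda a^2\int V\le\lambda p\,\|\phi\|_{2p}^2 .
$$
So $\phi=0$. The mass constraint then forces $a=0$. ∎

## 4. Spike condensation

Let $N\ge3$, $1<p<N/(N-2)$ and $f(s)=(s-1)_+^p$. In this section $\Omega$ is any bounded domain unless stated otherwise. Let $\varepsilon_n\to0$, and consider classical solutions of
$$
-\varepsilon_n^2\Delta v_n=f(v_n),\quad v_n\ge0\ \text{ in }\Omega,\qquad \int_\Omega\rho_n\le C_0,\quad\text{where }\rho_n=\varepsilon_n^{-N}f(v_n). \tag{4}
$$
The local theorem also assumes that, for some $t\ge1$,
$$
\int_\Omega v_n^t\le C_1\varepsilon_n^N . \tag{5}
$$

Let $W$ be the ground state of Flucher and Wei [11], that is, the positive radial solution of $-\Delta W=f(W)$ in $\mathbb R^N$ that vanishes at infinity. Lemma 6 below shows that it is unique and strictly decreasing. Define $R_0$ by $W(R_0)=1$ and put $M=\int f(W)$. For $|x|\ge R_0$ we have $W(x)=(R_0/|x|)^{N-2}$.

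The conclusions involve $k\ge1$ sequences $z_{i,n}\to z_i$, whose limits need not be distinct, and radii $R_n\to\infty$ with $\varepsilon_nR_n\to0$. Write
$$
\Sigma=\{z_1,\dots,z_k\},\qquad \Sigma_r=\bigcup_iB_r(z_i),\qquad B_{i,n}=B_{2\varepsilon_nR_n}(z_{i,n}).
$$
We say that $v_n$ *condenses on* a compact set $K$ if the following hold for large $n$.

- **(S1)** The balls $B_{4\varepsilon_nR_n}(z_{i,n})$ are disjoint and compactly contained in $\Omega$, and $\|v_n(z_{i,n}+\varepsilon_n\,\cdot)-W\|_{C^2(B_{2R_n})}=o(R_n^{2-N})$.
- **(S2)** For fixed $r<R_0<R$, we have $v_n>1$ on each $\overline B_{r\varepsilon_n}(z_{i,n})$, and $v_n<1$ on $K\setminus\bigcup_iB_{R\varepsilon_n}(z_{i,n})$.
- **(S3)** $\int_{B_{\varepsilon_nR_n}(z_{i,n})}\rho_n\to M$, and $\int_K\varphi\rho_n\to M\sum_i\varphi(z_i)$ for every $\varphi\in C(K)$.
- **(S4)** $v_n\le C_r\varepsilon_n^{N/t}$ on $K\setminus\Sigma_r$ for fixed $r>0$, and $v_n\le CR_n^{2-N}$ on $K\setminus\bigcup_iB_{i,n}$.
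- **(S5)** $z_{i,n}$ maximizes $v_n$ on $K\setminus\bigcup_{j\ne i}B_{j,n}$, and $z_{1,n}$ maximizes $v_n$ on $K$.

These properties include all of [1, Definition 1.8]. The next statement is [1, Theorem 1.11].

**Theorem 3.** *Assume (4) and (5). Then one of the following holds.*

*(a) On every compact $K\subset\Omega$, for large $n$, we have $f(v_n)=0$ and $v_n\le C_K\varepsilon_n^{N/t}$.*

*(b) There are a subsequence and data as above, with $\Sigma\subset\Omega$, such that $v_n$ condenses on every compact $K\subset\Omega$ containing $\Sigma$ in its interior.*

Let $\Phi$ be the fundamental solution of $-\Delta$, and let $G(x,y)=\Phi(x-y)+H(x,y)$ be the Dirichlet Green function of $\Omega$.

**Theorem 4.** *Let $\Omega$ be of class $C^{2,\beta}$. Assume (4), with $v_n\not\equiv0$ and $v_n=0$ on $\partial\Omega$. Then (5) holds with $t=2N/(N-2)$, and a subsequence condenses on $\overline\Omega$. In particular $\int_\Omega\rho_n\to kM$. Moreover,*
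$$
\varepsilon_n^{2-N}v_n=M\sum_iG(\cdot,z_{i,n})+o(1)\quad\text{uniformly on }\Omega\setminus\Sigma_r. \tag{6}
$$
*If $\Sigma\subset\Omega$, its distinct points $\zeta_j$, with multiplicities $k_j$, form a critical point of*
$$
\sum_jk_j^2H(x_j,x_j)+\sum_{j\ne l}k_jk_l\,G(x_j,x_l).
$$

This is [1, Theorem 1.13] without its additional assumption that $\Omega$ is convex or that $\varepsilon_n^{-N}\int(v_n-1)_+^{p+1}$ is bounded. Under that assumption, Cosentino and Malizia [12] have further shown that $\Sigma\subset\Omega$ and that all $k_j=1$. We neither use nor reprove their result.

### Two lemmas

The first lemma uses the weighted-maximum device of Heinz and Schoen. It replaces the Brezis–Merle type alternative of [1].

**Lemma 5.** *If $w\in C^2(\overline B_1)$, $-\Delta w=f(w)$ and $\int_{B_1}f(w)\le C_0$, then $w(0)\le C(N,p,C_0)$.*

*Proof.* Put $g=(w-1)_+$; we may assume $g(0)>0$. Let $x$ maximize $(1-|x|)^{N/p}g(x)$, and put $d=1-|x|$ and $m=g(x)$. Then $g(0)\le d^{N/p}m\le m$, and $-\Delta w=g^p\le2^Nm^p$ on $B_{d/2}(x)$.

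The function $w+2^Nm^p|\cdot-x|^2/(2N)$ is subharmonic on that ball. The mean value and Hölder inequalities give
$$
m\le A\,(r^{-N/p}+r^2m^p)\qquad(0<r\le d/2),
$$
with $A=A(N,p,C_0)$. Take $r=(2A/m)^{p/N}$. If $r>d/2$, then $d^{N/p}m\le C$. Otherwise $m\le Cm^{p(N-2)/N}$, and this exponent is less than $1$. In both cases $g(0)\le C$. ∎

The second lemma uses the moving plane method [13]. It is especially simple here because the source has compact support.

**Lemma 6.** *Up to translation, there is at most one nonzero solution of $-\Delta w=f(w)$ in $\mathbb R^N$ that vanishes at infinity. It is radial and strictly decreasing.*

*Proof.* The function $\sigma=f(w)$ is compactly supported and not identically zero. Fix a unit vector $e$. Let $E_s=\{x\cdot e>s\}$, and let $x^s$ be the reflection of $x$ in $\partial E_s$. The set
$$
T=\{s:\ \sigma(x^s)\ge\sigma(x)\text{ for all }x\in E_s\}
$$
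is closed, nonempty and bounded below. Let $s=\min T$.

The function $w(x^s)-w(x)$ is superharmonic in $E_s$ and vanishes on $\partial E_s$ and at infinity. Suppose it is not identically zero. By the strong maximum principle and Hopf's lemma, the quotient
$$
\frac{w(x^s)-w(x)}{x\cdot e-s}=-2\int_0^1\partial_ew\big(x+\theta(x^s-x)\big)\,d\theta
$$
is then positive on $\overline E_s$, where the right side defines it on the boundary. It is jointly continuous in $(x,s)$. So for $s'$ near $s$, the corresponding quotient is positive on the compact set $\operatorname{supp}\sigma\cap\overline E_{s'}$. As $f$ is nondecreasing, such $s'$ belong to $T$. This contradicts the minimality of $s$.

Hence $w$ has a hyperplane of symmetry normal to every $e$. All these hyperplanes contain the barycenter of $\sigma$, so $w$ is radial about that point, which we take as the origin. The identity $r^{N-1}w'(r)=-\int_0^r\tau^{N-1}\sigma(\tau)\,d\tau$ shows that $a=w(0)-1$ is positive and that $w'<0$ for $r>0$.

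Finally, $U(r)=a^{-1}\big(w(a^{(1-p)/2}r)-1\big)$ is the unique radial solution of $-\Delta U=U_+^p$ with $U(0)=1$. Its limit $U(\infty)=-1/a$ determines $a$, and hence $w$. ∎

### Proof of Theorem 3

Call a sequence of points $z_n\in\Omega$ a *spike* if:

- $\operatorname{dist}(z_n,\partial\Omega)/\varepsilon_n\to\infty$;
- $z_n$ maximizes $v_n$ on $B_{\varepsilon_n}(z_n)$;
- $v_n(z_n+\varepsilon_n\,\cdot)\to W$ in $C^2_{\rm loc}(\mathbb R^N)$.

**Claim.** *If $v_n(x_n)\ge1$ and $\operatorname{dist}(x_n,\partial\Omega)/\varepsilon_n\to\infty$, then along a subsequence there is a spike $z_n=x_n+O(\varepsilon_n)$.*

Indeed, by Lemma 5 and interior estimates, a subsequence of $w_n=v_n(x_n+\varepsilon_n\,\cdot)$ converges in $C^2_{\rm loc}$ to a bounded entire solution $w$ with $w(0)\ge1$. This solution is Lipschitz by the gradient estimate, and it lies in $L^t$ by (5). It therefore vanishes at infinity. Lemma 6 gives $w=W(\cdot-y)$ for some $y$. Recentering at a maximum point of $w_n$ on $\overline B_2(y)$ proves the Claim.

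Now consider subsequences that carry $k\ge0$ spikes $z_{i,n}\to z_i\in\Omega$ with $|z_{i,n}-z_{j,n}|/\varepsilon_n\to\infty$ for $i\ne j$. Each spike carries mass $M$ in the limit, so $kM\le C_0$. Choose a subsequence with $k$ maximal. If the maximum is $0$, keep the whole sequence.

The first half of (S2) follows from the convergence to $W$. Suppose the second half fails for some compact $K\subset\Omega$ and some $R>R_0$. Along a subsequence there is then a convergent sequence $x_n\in K$ with $v_n(x_n)\ge1$ and $|x_n-z_{i,n}|\ge R\varepsilon_n$ for all $i$. Since $W<1$ outside $\overline B_{R_0}$, we must have $|x_n-z_{i,n}|/\varepsilon_n\to\infty$ for all $i$. The Claim then gives one more spike, contradicting maximality. So (S2) holds.

It follows that $v_n$ is eventually harmonic near any compact subset of $\Omega\setminus\Sigma$. The mean value inequality and (5) give the first bound in (S4). If $k=0$, this proves (a).

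If $k\ge1$, choose $R_n\to\infty$ so slowly that $\varepsilon_nR_n\to0$, that (S1) holds, and that $\varepsilon_n^{N/t}\le R_n^{2-N}$. Then (S3) follows from (S1) and (S2).

For small fixed $r$, the function $v_n$ is harmonic in $\Sigma_r\setminus\bigcup_i\overline B_{i,n}$. On the boundary of this set it is $O(R_n^{2-N})$, by (S1) and the first bound in (S4). The maximum principle gives the second bound in (S4).

Finally, on $K\setminus\bigcup_iB_{\varepsilon_n}(z_{i,n})$ we have $v_n\le W(1)+o(1)$, whereas $v_n(z_{i,n})\to W(0)>W(1)$. This gives (S5), after passing to a subsequence and relabelling so that $v_n(z_{1,n})$ is the largest peak. ∎

### Proof of Theorem 4

*Uniform bounds.* Let $m_n=\max v_n$. Then $m_n>1$, since otherwise $v_n$ would be harmonic and hence zero. In Green's formula, use $0\le G\le\Phi$ and split the integral at $|x-y|=r\varepsilon_n$. This gives
$$
m_n\le C(r^2m_n^p+r^{2-N})\qquad(r>0).
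$$
Taking $r=m_n^{-p/N}$ shows that $m_n\le C$. Consequently
$$
\int|\nabla v_n|^2=\varepsilon_n^{N-2}\int\rho_nv_n\le C\varepsilon_n^{N-2},
$$
and Sobolev's inequality gives (5) with $t=2N/(N-2)$.

*A balance identity.* Let $v\in C^1(D)$, and suppose that $\sigma=cf(v)$ is compactly supported in the open set $D$, with $c>0$. For any constant $b$, the function $h=bv-\Phi*(\sigma1_D)$ satisfies
$$
\int_D\sigma\,\nabla h=0. \tag{7}
$$
This holds because $f(v)\nabla v$ is the gradient of the compactly supported function $(v-1)_+^{p+1}/(p+1)$, and because $\nabla\Phi$ is odd.

*Distance from the boundary.* We show that $v_n(x_n)\ge1$ forces $\operatorname{dist}(x_n,\partial\Omega)/\varepsilon_n\to\infty$. Suppose not. By boundary gradient estimates, the functions $v_n(x_n+\varepsilon_n\,\cdot)$, extended by zero, are uniformly bounded and uniformly Lipschitz. A subsequence converges to a nonzero solution $w$ of $-\Delta w=f(w)$ in a half-space, with zero boundary values. Choose coordinates in which the half-space is $\{x_N>0\}$.

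As before, $w$ vanishes at infinity. So $\sigma=f(w)$ is nonzero and compactly supported in the open half-space. If $\sigma^*$ is its mirror image, the maximum principle gives $w=\Phi*\sigma-\Phi*\sigma^*$. But $h=-\Phi*\sigma^*$ has $\partial_Nh>0$ in the half-space, which contradicts (7).

*Condensation.* The Claim now applies to every sequence with $v_n(x_n)\ge1$. So the proof of Theorem 3 applies with $z_i\in\overline\Omega$ and $K=\overline\Omega$, and $k\ge1$ because $m_n>1$. For (S4), extend $v_n$ by zero. The extension is subharmonic off $\{v_n\ge1\}$, which suffices for both the mean value inequality and the maximum principle.

Formula (6) follows from $\varepsilon_n^{2-N}v_n=\int G(\cdot,y)\rho_n(y)\,dy$, from (S2) and (S3), and from the uniform continuity of $G$ away from the diagonal.

*Location.* Suppose $\Sigma\subset\Omega$. Apply (7) on a small ball $D$ centered at $\zeta_j$, with $\sigma=\rho_n$ and $b=\varepsilon_n^{2-N}$. The corresponding function is
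$$
h_n=\int_DH(\cdot,y)\rho_n(y)\,dy+\int_{\Omega\setminus D}G(\cdot,y)\rho_n(y)\,dy .
$$
By (S3), it converges in $C^1$ near $\zeta_j$ to
$$
M\Big(k_jH(\cdot,\zeta_j)+\sum_{l\ne j}k_lG(\cdot,\zeta_l)\Big).
$$
Passing to the limit in (7) shows that the gradient of this function vanishes at $\zeta_j$. Since $G$ and $H$ are symmetric, these are the asserted critical point equations. ∎
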